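# A short proof of exterior solvability for Hessian quotient equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jiang, Li and Li on the exterior Dirichlet problem for $\sigma_k(D^2u)/\sigma_l(D^2u)=g$, where $g$ is continuous and $g=1+O(|x|^{-\beta})$ with $\beta>2$. All lower barriers, at the boundary and at infinity, come from one explicit radial formula. The upper barrier solves a Poisson equation. The proof also removes the restrictions on $(k,l)$ and on the admissible asymptotic matrix, and it gives the decay rate of the Newtonian potential. A brief supplement shows that for $k\ge2$ the attainable asymptotic constants form a closed half-line.

## 1. Introduction

Let $n\ge3$ and $0\le l<k\le n$. For a symmetric matrix $M$, let $\sigma_j(M)$ be the $j$-th elementary symmetric function of its eigenvalues, with $\sigma_0=1$, and let $|M|$ be its operator norm. Put
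$$\Gamma_k=\{M:\sigma_1(M),\dots,\sigma_k(M)>0\},\qquad S_{k,l}=\sigma_k/\sigma_l .$$

The data are as follows.

- $D\subset\mathbb R^n$ is a smooth, bounded, strictly convex domain, and $\Omega=\mathbb R^n\setminus\overline D$. As usual in this problem, strictly convex means that the principal curvatures are positive (see Remark 5).
- $\varphi\in C^2(\partial D)$.
- $g\in C^0(\overline\Omega)$, $\inf g>0$, and $g=1+O(|x|^{-\beta})$ at infinity for some $\beta>2$.
- $P(x)=\frac12x^TAx+b\cdot x$, where $A\in\Gamma_k$, $S_{k,l}(A)=1$ and $b\in\mathbb R^n$.

We seek viscosity solutions $u\in C^0(\overline\Omega)$ of
$$S_{k,l}(D^2u)=g\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial D,\qquad \lim_{|x|\to\infty}(u-P)=c. \tag{1}$$
For $\gamma>2$ write
$$\omega_\gamma(s)=\begin{cases}s^{2-\min\{\beta,\gamma\}},&\beta\ne\gamma,\\ s^{2-\gamma}\log s,&\beta=\gamma.\end{cases}$$

**Theorem 1.** *There is a constant $c_*$, depending only on $n,k,l,A,b,D,g$ and $\|\varphi\|_{C^2(\partial D)}$, such that for every $c\ge c_*$ problem (1) has a unique viscosity solution. It satisfies*
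$$u=P+c+O(\omega_n(|x|))\qquad\text{as }|x|\to\infty. \tag{2}$$

Jiang, Li and Li [JLL, Theorem 1.1] assume in addition that $A$ is positive definite and that
$$\gamma:=\frac{k-l}{H_k(A)}>2,\qquad\text{where } H_k(A)=\max_i\frac{\lambda_i}{\sigma_k}\frac{\partial\sigma_k}{\partial\lambda_i}\bigg|_{\lambda=\lambda(A)} .$$
They obtain existence and uniqueness with remainder $O(\omega_\gamma)$. Theorem 1 contains their theorem in full. Indeed, Euler's identity gives $H_k(A)\ge k/n$, so $\gamma\le n$ and $\omega_n=O(\omega_\gamma)$. Their uniqueness statement follows from ours because $\omega_\gamma\to0$.

### Previous work

Caffarelli and Li [CL] solved the problem for $\det D^2u=1$. For $g\equiv1$, Hessian equations were treated by Bao, Li and Li [BLL], and quotients by Li and Li [LL]. Variable $g$ was treated in [BLZ] for the Monge–Ampère equation, in [CB] for Hessian equations, and in [JLL] for quotients. See [DBW, LW] for extensions.

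The proof in [JLL] uses functions of $x^TAx$. It solves two nonlinear ODEs, checks $k$-convexity by Newton's inequalities, and expands the solutions at infinity. It then splices the subsolution to an envelope of boundary paraboloids and tunes a parameter to reach $c$.

In 2026, Bao and Jiang [BJ] treated $k$-Hessian equations with any admissible $A$, using the radius determined by the linearized operator. Lei and Li [LeL] used this idea for special Lagrangian equations with constant phase. Liao and Bao [LB] obtained classical solutions of quotient equations for all admissible $A$, with the rate (2), outside strictly star-shaped, strictly $(k-1)$-convex domains. They assume $\varphi\in C^{4,\alpha}$, $g\in C^{2,\alpha}$ and decay of derivatives of $g$, so their theorem does not contain that of [JLL]. Both [LeL] and [LB] construct inner and far-field subsolutions separately and join them. The proof in [LB] also needs second-derivative estimates on expanding annuli.

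### What is new

The main contribution is the proof. Formula (7) below continues a paraboloid to a *bounded* function $V$ on $\mathbb R^n$ such that $P+V(\cdot-z)$ is a subsolution on all of $\Omega$. Translates of $V$ are the boundary barriers, and the same formula gives the barrier at infinity.

The formula takes a minimum of slopes, so its pieces match automatically. There are no interface inequalities to arrange and no nonlinear ODEs to solve. We make no computation with $\sigma_k$, and every parameter only has to be large enough. To my knowledge, Theorem 1 is also new in this generality for continuous $g$ and $C^2$ boundary data.

Several ingredients are borrowed:

- the linearized coordinates, from [BJ];
- radial potentials at infinity, as in [LB];
- a cone as an intermediate subsolution, as in [LeL];
- the touching paraboloids, from [CL];
- a harmonic majorant at the boundary, as in [BLL];
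- the scaling trick in the comparison principle, as in [T1, JLL].

Sections 2–4 contain the whole proof. Section 5 is a supplement that answers a question raised in [JLL].

## 2. Standard preliminaries

### The operator

Define $F=S_{k,l}^{1/(k-l)}$ on $\Gamma_k$, and $F=0$ on all other symmetric matrices. We use the following classical facts [CNS, T2]. The set $\Gamma_k$ is an open convex cone containing the positive definite matrices. On this cone $F$ is smooth and concave, $DF$ is positive definite, and $F$ tends to $0$ at the boundary.

Consequently $F$ is continuous, nondecreasing and positively homogeneous of degree one on the space of all symmetric matrices. Also $F(M+tI)\to\infty$ as $t\to\infty$, for every $M$.

Put $h=g^{1/(k-l)}$. A *subsolution* is a real-valued upper semicontinuous function $u$ such that $F(D^2\psi(x))\ge h(x)$ whenever $\psi\in C^2$ touches $u$ from above at $x\in\Omega$. *Supersolutions* are defined symmetrically.

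The definition in [JLL] allows only test functions with Hessian in $\Gamma_k$, but it is equivalent. For supersolutions this holds because $F=0<h$ outside $\Gamma_k$. For subsolutions, suppose that $\psi$ touches from above at $x$ and $F(D^2\psi(x))<h(x)$. Choose $t\ge0$ with $0<F(D^2\psi(x)+tI)<h(x)$. Then $\psi+\frac t2|\cdot-x|^2$ has Hessian in $\Gamma_k$ near $x$ and also violates the subsolution inequality.

### Normalization

Let $B=DF(A)^{1/2}$. Replace $u(x)$ by $u(Bx)$ and $F(M)$ by $F(B^{-1}MB^{-1})$, and transform the cone and the data accordingly. This preserves the properties above, the hypotheses on $D,\varphi,g$, and the conclusion (2). We may therefore assume $F(A)=1$ and $DF(A)=I$.

There is then a constant $C$ such that, for all symmetric $M$,
$$1+\operatorname{tr}M-C|M|^2\ \le\ F(A+M)\ \le\ \max\{0,\,1+\operatorname{tr}M\}. \tag{3}$$
The upper bound is concavity on the cone. The lower bound is Taylor's formula for small $M$. It extends to all $M$ after enlarging $C$, because $F\ge0$.

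Since $\omega_n$ is the same for all $\beta>n$, we may also assume $\beta<n+1$. Fix $C_0$ such that
$$|h(x)-1|\le C_0\,\mu(|x|)\ \text{ on }\overline\Omega,\qquad\text{where } \mu(s)=(1+s)^{-\beta}. \tag{4}$$

### Viscosity tools

We use three textbook facts from [CIL], valid for every continuous nondecreasing $F$. Here $u^*$ and $u_*$ are the upper and lower semicontinuous envelopes of $u$.

- **(V1)** (Theorem 3.2.) Let $F(D^2u)\ge h_1$ and $F(D^2v)\le h_2$ in the viscosity sense, with $h_1,h_2$ continuous. If $u(x)-v(y)-j|x-y|^2$, $j>0$, has an interior maximum at $(x,y)$, then there are matrices $X\le Y$ with $h_1(x)\le F(X)\le F(Y)\le h_2(y)$.
- **(V2)** (Lemma 4.2.) If the supremum $u$ of a nonempty family of subsolutions is locally bounded above, then $u^*$ is a subsolution.
- **(V3)** (Lemma 4.4.) Let $u$ be a locally bounded subsolution such that $u_*$ is not a supersolution. Then some subsolution $\tilde u\ge u$, $\tilde u\not\equiv u$, agrees with $u$ outside a compact subset of $\Omega$.

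**Lemma 2 (comparison).** *Let $u$ be a subsolution and $v$ a supersolution, respectively upper and lower semicontinuous on $\overline\Omega$. If $u\le v$ on $\partial D$ and $\limsup_{|x|\to\infty}(u-v)\le0$, then $u\le v$.*

*Proof.* Suppose not. Take $R$ large and then $t>1$ close to $1$. With $G=\Omega\cap B_R$, the maximum of $tu-v$ over $\overline G$ is then not attained on $\partial G$.

Let $(x_j,y_j)$ maximize $tu(x)-v(y)-j|x-y|^2$ on $\overline G\times\overline G$. Along a subsequence, $x_j$ and $y_j$ tend to a maximum point $\hat x\in G$ of $tu-v$ [CIL, Lemma 3.1]. By homogeneity $F(D^2(tu))\ge th$, so (V1) gives $th(x_j)\le h(y_j)$ for large $j$. Hence $th(\hat x)\le h(\hat x)$, which contradicts $h>0$. ∎

## 3. The barrier

The Newtonian potential of $\mu(|y|)$ is
$$U(y)=\int_{|y|}^\infty s\,q(s)\,ds,\qquad q(s)=s^{-n}\int_0^s t^{n-1}\mu(t)\,dt,\quad q(0)=\tfrac1n .$$
The function $q$ is continuous on $[0,\infty)$, and $q\ge\mu/n>0$. At infinity it has order $s^{-\beta}$, $s^{-n}\log s$ or $s^{-n}$, according as $\beta<n$, $\beta=n$ or $\beta>n$. Since $2<\beta<n+1$, it follows that
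$$U=O(\omega_n(|y|)),\qquad sq(s)\to0,\qquad q(s)/s=o(\mu(s))\qquad\text{at infinity}. \tag{5}$$
The eigenvalues of $-D^2U$ are $q$, repeated $n-1$ times, and $\mu-(n-1)q$. Hence
$$-\Delta U=\mu,\qquad |D^2U|\le nq. \tag{6}$$

Fix $K\ge1$ with $F(A+KI)\ge\sup h$. For $r,T\ge1$ define the nonnegative $C^1$ function
$$\boxed{\,V(y)=\int_0^{|y|}\min\{Ks,\ Kr,\ Tsq(s)\}\,ds.\,} \tag{7}$$
The three entries are the radial slopes of a paraboloid, of a cone, and of $-TU$.

**Lemma 3.** *Let $Z>0$. If $r$ is sufficiently large, and $T$ is sufficiently large depending on $r$, then:*

*(a) $V(y)=\frac K2|y|^2$ for $|y|\le r$;*

*(b) $V=V_\infty-TU$ near infinity, for a constant $V_\infty\ge\frac K2r^2$;*

*(c) $P(x)+V(x-z)$ is a subsolution in $\Omega$ whenever $|z|\le Z$.*

*Proof.* Call an entry in (7) *active* at $s>0$ if it attains the minimum there. If the third entry is active, then $\mu(s)/n\le q(s)\le K/T$. So by taking $T$ large we make it active only for $s$ as large as we please. This gives (a). Part (b) follows because $sq(s)\to0$ and $V$ increases radially.

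For (c), let $\psi\in C^2$ touch $V$ from above at $y$, where $y+z\in\Omega$. We must show that $F(A+D^2\psi(y))\ge h(y+z)$. If $y=0$, this follows from (a) and the choice of $K$. So let $s=|y|>0$. By (4),
$$h(y+z)\le1+C_1\mu(s),\qquad C_1=C_0(1+Z)^\beta .$$

Choose an entry that is active at $s$. Let $W$ be the smooth radial function on $\mathbb R^n\setminus\{0\}$ whose slope is that entry and which satisfies $W(y)=V(y)$. Its slope is everywhere at least that of $V$. Hence $W\le V\le\psi$ at points of the ball $B_s$ near $y$, and all three functions have the same value and gradient at $y$. The quadratic form $D^2(\psi-W)(y)$ is therefore nonnegative on the half-space $\{e:e\cdot y<0\}$, and so on all of $\mathbb R^n$.

It remains to check that $F(A+M)\ge h(y+z)$ for $M=D^2W(y)$.

*Paraboloid.* Here $M=KI$, and the inequality holds by the choice of $K$.

*Cone.* Here $s\ge r$ and $M=\frac{Kr}{s}\Pi\ge\frac1s\Pi$, where $\Pi$ is the orthogonal projection onto $y^\perp$. If $r$ is large, monotonicity and (3) give
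$$F(A+M)\ge1+\frac{n-1}{s}-\frac{C}{s^2}\ge1+C_1\mu(s).$$

*Potential.* Here $M=-TD^2U(y)$ and $Tq(s)\le Kr/s$. By (3) and (6),
$$F(A+M)\ge1+T\mu(s)-Cn^2T^2q(s)^2\ge1+T\Big(\mu(s)-Cn^2Kr\,\frac{q(s)}{s}\Big).$$
With $r$ fixed, take $T\ge2C_1$ large. Then $s$ is large, so by (5) the bracket is at least $\mu(s)/2$. Thus $F(A+M)\ge1+C_1\mu(s)$. ∎

## 4. Proof of Theorem 1

Uniqueness follows from Lemma 2. For existence, let $\mathcal S_c$ be the set of subsolutions $v$, upper semicontinuous on $\overline\Omega$, such that
$$v\le\varphi\ \text{ on }\partial D,\qquad \limsup_{|x|\to\infty}(v-P)\le c .$$

**Step 1: lower barriers at the boundary.** Extend $(\varphi-P)|_{\partial D}$ to $f\in C^2(\overline D)$ with $|f|,|Df|,|D^2f|\le N$, where $N$ depends only on $D$, $P$ and $\|\varphi\|_{C^2(\partial D)}$. Let $\nu$ be the outer unit normal of $D$. By strict convexity there is $\kappa>0$ such that
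$$\nu(\xi)\cdot(x-\xi)\le-\kappa|x-\xi|^2\qquad(x,\xi\in\partial D).$$
For $\xi\in\partial D$ define $z_\xi$ by
$$K(\xi-z_\xi)=Df(\xi)+\frac{K+N}{2\kappa}\,\nu(\xi).$$
Then for $x\in\partial D$,
$$\begin{aligned}\tfrac K2|x-z_\xi|^2-\tfrac K2|\xi-z_\xi|^2&=K(\xi-z_\xi)\cdot(x-\xi)+\tfrac K2|x-\xi|^2\\&\le Df(\xi)\cdot(x-\xi)-\tfrac N2|x-\xi|^2\ \le\ f(x)-f(\xi).\end{aligned} \tag{8}$$

Choose $Z$, depending only on $D,K,N$, such that $B_Z$ contains $\overline D$ and all the points $z_\xi$. Fix $V$ as in Lemma 3 with $r\ge2Z$, and set
$$v_\xi(x)=P(x)+f(\xi)+V(x-z_\xi)-V(\xi-z_\xi),\qquad c_*=N+V_\infty .$$
The constant $c_*$ has the stated dependence, and $v_\xi(\xi)=\varphi(\xi)$. By Lemma 3 and (8), $v_\xi\in\mathcal S_c$ for every $c\ge c_*$.

**Step 2: a lower barrier at infinity.** Let $c$ be any real number. Take $\widetilde V$ as in Lemma 3, with radius $\tilde r\ge Z$ so large that $c+\frac K2Z^2-\frac K2\tilde r^2\le-N$. Then
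$$\underline u=P+c+\widetilde V-\widetilde V_\infty$$
is at most $P-N\le\varphi$ on $\partial D$. So $\underline u\in\mathcal S_c$, and $\underline u$ satisfies (2) by Lemma 3(b) and (5).

**Step 3: the upper barrier.** Again let $c$ be any real number. Let $H\in C^0(\overline\Omega)$ be harmonic in $\Omega$, with $H=f-c-C_0U$ on $\partial D$ and $H=O(|x|^{2-n})$. This is the classical exterior problem, which a Kelvin transform about a point of $D$ reduces to a smooth bounded domain. Put
$$\overline u=P+c+C_0U+H .$$
Then $\overline u=\varphi$ on $\partial D$, and $\overline u$ satisfies (2). By (6) and (4),
$$1+\operatorname{tr}(D^2\overline u-A)=1-C_0\mu\le h.$$
So $\overline u$ is a supersolution, by the upper bound in (3).

**Step 4: Perron's method.** Let $c\ge c_*$ and $u=\sup\{v:v\in\mathcal S_c\}$. By Lemma 2, every member of $\mathcal S_c$ lies below $\overline u$. Since the barriers are continuous,
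$$\max\{\underline u,v_\xi\}\le u_*\le u^*\le\overline u\qquad\text{for all }\xi\in\partial D.$$
Thus $u_*$ and $u^*$ both equal $\varphi$ on $\partial D$, and both satisfy (2).

By (V2), $u^*\in\mathcal S_c$, so $u=u^*$ is the largest member of $\mathcal S_c$. By (V3) and this maximality, $u_*$ is a supersolution. Lemma 2 now gives $u\le u_*$. Hence $u$ is continuous on $\overline\Omega$ and satisfies (1) and (2). ∎

## 5. Supplement: the sharp range of $c$

For the Monge–Ampère equation, Li and Lu [LLu] proved that a solution exists exactly when $c$ is at least a critical constant. Jiang, Li and Li [JLL, Remark 3.2] ask whether this holds for general $(k,l)$. For $k=1$ the equation is Poisson's, and every $c$ occurs: add a multiple of the function $1-H_1$ defined below. In all other cases the answer is yes.

**Theorem 4.** *Let $k\ge2$. There is $c_0\in\mathbb R$ such that (1) has a viscosity solution if and only if $c\ge c_0$. The solution is unique and satisfies (2).*

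*Proof.* Let $\mathcal C$ be the set of $c$ for which (1) has a solution $u_c$. This set is nonempty by Theorem 1, and $u_c$ is unique by Lemma 2.

If $c'\in\mathcal C$ and $c\ge c'$, then Step 4 works with $u_{c'}$ in place of every $v_\xi$. So $c\in\mathcal C$, and $u_c$ satisfies (2).

Lemma 2 gives $|u_c-u_{c'}|\le|c-c'|$ for $c,c'\in\mathcal C$. Uniform limits of viscosity solutions are viscosity solutions, so $\mathcal C$ is closed.

It remains to bound $\mathcal C$ from below. Fix $\xi\in\partial D$. Let $\Sigma_\rho\subset\Omega$ be the sphere of radius $\rho$ about $\xi$ in the tangent hyperplane at $\xi$. We claim that
$$\varphi(\xi)\le\max_{\Sigma_\rho}u_c . \tag{9}$$
Write $x=\xi+x'+t\nu(\xi)$ with $x'\perp\nu(\xi)$. Consider $u_c-L(t-\varepsilon)^2$ on the cylinder $\{|x'|\le\rho,\ 0\le t\le2\varepsilon\}\subset\overline\Omega$. This function has no interior maximum, because $h>0$ and $F$ vanishes on matrices of rank one when $k\ge2$. For large $L$, its maximum is not on the two flat ends. Hence $u_c(\xi+\varepsilon\nu(\xi))$ is at most the maximum of $u_c$ on the lateral boundary. Letting $\varepsilon\to0$ proves (9).

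Let $H_1$ be the harmonic function in $\Omega$ that equals $1$ on $\partial D$ and vanishes at infinity. Then $H_1<1$ in $\Omega$. The upper barriers of Step 3 satisfy $\overline u_c=\overline u_0+c(1-H_1)$, so $\overline u_c\to-\infty$ uniformly on $\Sigma_1$ as $c\to-\infty$. Since $u_c\le\overline u_c$, inequality (9) bounds $\mathcal C$ from below. ∎

**Remark 5.** For $k\ge2$, positive curvature cannot be weakened to the absence of segments in $\partial D$, either here or in [JLL]. Suppose that $D$ is $\{x_n<-|x'|^4\}$ near $\xi=0$, and take $\varphi=-|x|^2$. Neither Step 3 nor (9) uses the curvature, and both apply in the original coordinates. The barrier $\overline u$ is locally Lipschitz up to $\partial D$. A solution would therefore satisfy $u\le\overline u\le-\rho^2+O(\rho^4)<\varphi(0)$ on $\Sigma_\rho$ for small $\rho$. This contradicts (9), whatever the value of $c$.
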